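# Cyclic $6j$-Symbols and Quantum Dilogarithms in Arbitrary Rank

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $U$ be the quantized Borel subalgebra of any complex simple Lie algebra, specialized at a root of unity of odd order. We show that the Clebsch–Gordan operators and the $6j$-symbols of all regular sequences of cyclic $U$-modules represent the canonical element of a reduced Heisenberg double of $U$. On a dense open set they are products of a Gaussian and of cyclic dilogarithms, one for each positive root. We also construct the square roots which symmetrize these $6j$-symbols. This proves the conjecture of Geer, Kashaev and Turaev on $\widehat\Psi$-systems for quantum Borel subalgebras.

## 1 Introduction

Kashaev's link invariants [K1] and the quantum hyperbolic invariants of Baseilhac and Benedetti [BB] are built from the Borel subalgebra of $U_q(sl_2)$ at an odd root of unity. Baseilhac [B] showed that the Clebsch–Gordan operators and the $6j$-symbols of its cyclic modules both represent the canonical element of a Heisenberg double, as suggested by [K2]. This element is a Gaussian times a cyclic dilogarithm. He also derived the symmetries of the charged symbols, or c-$6j$-symbols, which enter the state sums.

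Geer, Kashaev and Turaev [GKT] axiomatized this last step by the notion of a $\widehat\Psi$-system. They conjectured that all quantum groups at odd roots of unity, and their Borel subalgebras, carry such systems. They left the Borel case open for $\mathfrak g\neq sl_2$.

We prove the following for every simple Lie algebra $\mathfrak g$ and every odd order at which the quantum group is defined.

1. The Clebsch–Gordan operators and the $6j$-symbols of every regular sequence of cyclic modules represent the canonical element (Theorems 5.2 and 5.3).
2. On a dense open set of parameters they are given by the explicit product (4.9) of cyclic dilogarithms.
3. The Geer–Kashaev–Turaev conjecture holds for the Borel subalgebra, with explicit square roots (Theorem 6.2 and Corollary 6.3).

The cyclic theory has mostly been developed in rank one; see [Is] for a recent account. In higher rank, generic tensor product multiplicities were studied in [DPRR]. Geer and Patureau-Mirand [GP] proved the conjecture for the whole quantum group. Their method uses scalar modified dimensions, which are not available here because $U$ is not unimodular. Karemera [Ka] treated a one-parameter family of modules over a Hopf algebra related to $U_q(sl_3)$. Away from roots of unity, Ip [Ip] decomposed tensor products of positive representations of split real Borel subalgebras with a multiplicative unitary. To my knowledge, statements 1–3 are new for $\mathfrak g\ne sl_2$. Even orders are not treated here, and the product formula is claimed only generically.

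The main tool is a central element $D$ of $U^+$, which replaces the generator $E$ of the rank one theory. In §2 we use it to describe the cyclic modules, and in §3 we specialize the $q$-dilogarithm. In §4 we use $D$ to construct small representations of the Heisenberg double, and we evaluate the canonical element on them. The $6j$-symbols are identified in §5 and symmetrized in §6.

## 2 The cyclic representations of $U$

Let $Q\subset P$ be the root and weight lattices of $\mathfrak g$, with short roots of square length $2$. The letters $\alpha,\alpha'$ denote simple roots and $\beta$ a positive root. Write $\varpi_\alpha$ for the fundamental weights, $\rho$ for their sum, $w_0$ for the longest element of the Weyl group, and $q_\beta=q^{(\beta,\beta)/2}$.

Fix a root of unity $\epsilon$ of odd order $N$ with all $\epsilon_\beta^2\neq1$. Thus $N\ge3$, and $N\geq5$ in type $G_2$. Let $N_\beta$ be the order of $\epsilon_\beta$. Fix a lattice $Q\subset\Lambda\subset P$, and put
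$$\bar\Lambda=\{\nu\in P:(\nu,\Lambda)\subset\mathbb Z\},$$
$$\Lambda_0=\{\mu\in\Lambda:(\mu,\bar\Lambda)\subset N\mathbb Z\},\qquad \bar\Lambda_0=\{\nu\in\bar\Lambda:(\nu,\Lambda)\subset N\mathbb Z\}.$$
The pairing $\epsilon^{(\mu,\nu)}$ puts the finite groups $\Lambda/\Lambda_0$ and $\bar\Lambda/\bar\Lambda_0$ in duality. Except in type $G_2$ with $3\mid N$, we have $N_\beta=N$ and $\Lambda_0=N\Lambda$.

Let $\mathcal O$ be the local ring of $\mathbb C[q]$ at $\epsilon$. To *specialize* is to reduce modulo $q-\epsilon$. Let $U_q(\mathfrak g)$ be the $\mathcal O$-subalgebra of the Drinfeld–Jimbo algebra generated by $E_\alpha$, $F_\alpha$ and the grouplike elements $K_\mu$, $\mu\in\Lambda$. Our conventions are
$$K_\mu E_\alpha=q^{(\mu,\alpha)}E_\alpha K_\mu,\qquad [E_\alpha,F_{\alpha'}]=\delta_{\alpha\alpha'}\frac{K_\alpha-K_\alpha^{-1}}{q_\alpha-q_\alpha^{-1}},\qquad\Delta(E_\alpha)=1\otimes E_\alpha+E_\alpha\otimes K_\alpha .$$
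The subalgebras $U_q^+$, $U_q^-$ and $U_q$ are generated by the $E_\alpha$, by the $F_\alpha$, and by the $E_\alpha,K_\mu$ respectively. Let $U^+$ and $U$ be the specializations of $U_q^+$ and $U_q$. Flipping the coproduct, or taking the negative Borel subalgebra, amounts to replacing $\epsilon$ by $\epsilon^{-1}$.

We use two known facts.

**(F1)** ([DP]; see [An] when some $N_\beta\neq N$.) The algebra $U_q(\mathfrak g)$ has a triangular decomposition and is stable under Lusztig's braid automorphisms. The root vectors $E_\beta,F_\beta$ give PBW bases of $U_q^\pm$ over $\mathcal O$. The specialization is a domain, in which $E_\beta^{N_\beta}$ and $F_\beta^{N_\beta}$ are central. The $E_\beta^{N_\beta}$ and the $K_\mu$, $\mu\in\Lambda_0$, generate a central Hopf subalgebra $Z_0$ of $U$.

**(F2)** (Caldero [C].) There are commuting nonzero elements $D_{\varpi_\alpha}\in U_q^+$ whose Laurent monomials $D_\lambda$, $\lambda\in P$, have weight $\lambda-w_0\lambda$ and satisfy
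$$D_\lambda E_\alpha=q^{(\lambda+w_0\lambda,\alpha)}E_\alpha D_\lambda. \tag{2.1}$$
Over $\mathbb C(q)$, the center of $U_q^+$ is spanned by the $D_\lambda$ with $\lambda$ dominant and $w_0\lambda=-\lambda$.

We scale the $D_{\varpi_\alpha}$ so that their specializations are nonzero, and we put
$$D=D_\rho,\qquad \sigma=\sum_\alpha\frac{N_\alpha-1}2\,\varpi_\alpha,\qquad p=K_{-4\sigma}.$$
Then $w_0\sigma=-\sigma$ and $4\sigma=\sum_\beta(N_\beta-1)\beta$, so $2\sigma\in Q$. The antipode of $U$ satisfies $S^2=\operatorname{Ad}p$.

Let $G=\operatorname{Spec}Z_0$, a connected algebraic group. For $g\in G$, let $U_g$ be the corresponding quotient of $U$, and $\mathcal C_g$ its category of finite-dimensional modules. Then $\mathcal C_g\otimes\mathcal C_h\subset\mathcal C_{gh}$, and every $U_g$ has the odd dimension $|\Lambda/\Lambda_0|\prod_\beta N_\beta$.

The $E_\alpha$ generate a nilpotent ideal of $U_1$. So the simple $U_1$-modules are the characters $\chi_\nu$, $\nu\in\bar\Lambda$, with $\chi_\nu(K_\mu)=\epsilon^{(\mu,\nu)}$. Since $\prod_\beta E_\beta^{N_\beta-1}$ has maximal weight in $U_1$, the nonzero element
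$$\mathsf t=\prod_\beta E_\beta^{N_\beta-1}\cdot\frac1{|\Lambda/\Lambda_0|}\sum_{\mu\in\Lambda/\Lambda_0}K_\mu\ \in U_1$$
satisfies $\mathsf th=\chi_0(h)\mathsf t$ and $h\mathsf t=\chi_{4\sigma}(h)\mathsf t$.

Put $\operatorname{ad}(h)z=h_{(1)}zS(h_{(2)})$, so that $\operatorname{ad}(E_\alpha)z=[E_\alpha,z]K_\alpha^{-1}$. This action factors through $U_1$ on $U$, and on $\operatorname{Hom}_{\mathbb C}(V,V')$ for $V,V'\in\mathcal C_g$. A map $z$ satisfies $\operatorname{ad}(h)z=\chi_\nu(h)z$ for all $h$ exactly when it is a morphism $\chi_\nu\otimes V\to V'$.

**Lemma 2.1.** *There is $c_0\in\mathbb C^*$ with $\operatorname{ad}(\mathsf t)p^{-1}=c_0D_{2\sigma}$. For every simple $V\in\mathcal C_g$ and $z\in\operatorname{End}_{\mathbb C}V$,*
$$\operatorname{ad}(\mathsf t)z=\frac{c_0}{\dim V}\operatorname{tr}(pz)\,D_{2\sigma}. \tag{2.2}$$
*If $U_g$ is semisimple, this map of $z$ is nonzero.*

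*Proof.* We first work over $\mathbb C(q)$, with the adjoint modules of [JL]. We have
$$\operatorname{ad}(E_\alpha)(E_\alpha^jK_{4\sigma-j\alpha})=(1-q_\alpha^{2(N_\alpha-1-j)})E_\alpha^{j+1}K_{4\sigma-(j+1)\alpha}.$$
Hence $\operatorname{ad}(U_q^+)K_{4\sigma}$ is a quotient of $U_q^+/\sum_\alpha U_q^+E_\alpha^{N_\alpha}$. The latter is the simple module with extreme weights $\pm2\sigma$ [J, Ch. 5], so it vanishes in the degrees $4\sigma+\alpha$. The element $\operatorname{ad}(\prod E_\beta^{N_\beta-1})K_{4\sigma}$ of $U_q^+$ therefore commutes with every $E_\alpha$. By (F2) it lies in $\mathcal OD_{2\sigma}$. Specializing gives the first formula for some $c_0\in\mathbb C$.

By Schur's lemma and $S^2=\operatorname{Ad}p$, the invariant linear forms on $\operatorname{End}_{\mathbb C}V$ are the multiples of $z\mapsto\operatorname{tr}(pz)$. The operator $\operatorname{ad}(\mathsf t)$ factors through coinvariants, so it is this form times a fixed element. Taking $z=p^{-1}$ gives (2.2).

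Suppose $U_g$ is semisimple. Then $V\otimes V^*$ is projective over $U_1$, because $\operatorname{Hom}_U(V\otimes V^*,-)=\operatorname{Hom}_U(V,-\otimes V)$ is exact on $\mathcal C_1$. The element $\mathsf t$ is injective on the coinvariants of a free module, hence on those of a projective one. So (2.2) is nonzero.

Finally, $U\otimes_{Z_0}\operatorname{Frac}Z_0$ is a finite-dimensional division algebra in characteristic zero. Its trace form is nondegenerate, so some $U_g$ is semisimple. Thus $c_0\neq0$. $\square$

**Definition 2.2.** Let $G'$ be the set of $g\in G$ such that $D$ is invertible in $U_g$. The modules in $\mathcal C_g$, $g\in G'$, are called *cyclic*. A sequence $(g_1,\dots,g_n)$ is *regular* if every product $g_ag_{a+1}\cdots g_b$ with $a\le b$ lies in $G'$. We use the same word for sequences of modules lying over it.

The next statement is essentially known; see [DPRR], and [MWY] for i). We include a short proof.

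**Proposition 2.3.** *i) Any two simple modules in $\mathcal C_g$ differ by tensoring on the left with some $\chi_\nu$.*

*ii) $U_g$ is semisimple if and only if $g\in G'$. The set $G'$ is open, dense and stable under inversion.*

*iii) For $g\in G'$, the number of simple modules and their dimension do not depend on $g$. This dimension is odd.*

*Proof.* i) The $U_1$-module $\operatorname{Hom}_{\mathbb C}(V,V')$ contains a character $\chi_\nu$. This gives a nonzero morphism $\chi_\nu\otimes V\to V'$.

ii) If $U_g$ is semisimple, then $D_{2\sigma}$ is nonzero on each simple module by Lemma 2.1. Being a normal element, it is invertible there. Hence every $D_{\varpi_\alpha}$ is invertible, and so is $D$.

Conversely, let $g\in G'$, and let $f:V\to V'$ be a surjection in $\mathcal C_g$ with a linear section $z$. Then $z'=\operatorname{ad}(\mathsf t)(zp^{-1})$ satisfies $fz'=c_0D_{2\sigma}$. Both $z'$ and $D_{2\sigma}$ are morphisms with source $\chi_{4\sigma}\otimes V'$. So $c_0^{-1}z'D_{2\sigma}^{-1}$ is a $U$-linear section of $f$.

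The set $G'$ is open by definition and nonempty by the preceding proof. It is stable under inversion because of the antipode.

iii) Let $e_a,e^a$ be dual bases of $U_g$ for the regular trace form. The map $x\mapsto\sum e_axe^a$ is a projection onto the center. Its trace is the number of simple modules and is a regular function on $G'$, so it is constant. By i), this number times $(\dim V)^2$ equals $\dim U_1$. $\square$

For $g\in G'$, choose representatives $V_i$, $i\in I_g$, of the simple modules. Put $I_g=\emptyset$ for other $g$, and set
$$I=\bigsqcup_g I_g,\qquad H^{ij}_k=\operatorname{Hom}_U(V_k,V_i\otimes V_j),\qquad H_{ij}^k=\operatorname{Hom}_U(V_i\otimes V_j,V_k).$$

## 3 The $q$-dilogarithm

The $q$-dilogarithm is the formal series
$$(x;q)_\infty=\exp\Big(-\sum_{m\ge1}\frac{x^m}{m(1-q^m)}\Big).$$
Fix $\beta$, and put $n=N_\beta$ and $\zeta=\epsilon_\beta^{-2}$. For $x^n=1-t^{2n}$, the cyclic dilogarithm of [FK] is
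$$\Psi_\beta(x;t)=\sum_{m=0}^{n-1}x^m\prod_{j=1}^m\frac1{1-\zeta^jt^2}.$$

Let $\mathcal B_q$ be a torsion-free $\mathcal O$-algebra with specialization $\mathcal B$. Let $X\in\mathcal B_q$ be such that $X^n$ is central in $\mathcal B$. Then $[X^n,\cdot\,]/(q_\beta^n-1)$ specializes to a derivation $\partial_X$ of $\mathcal B$. The following splitting goes back to [BR, Re]; see also [Ga].

**Lemma 3.1.** *Let $s$ be a formal variable, let $x=s^hX$ with $h\geq1$, and put $t=(1-x^n)^{1/2n}$. Conjugation by $(x;q_\beta^{-2})_\infty$ preserves $\mathcal B_q[[s]]$ and specializes to*
$$\operatorname{Ad}\Psi_\beta(x;t)^{-1}\circ\exp\Big(\frac{\log t}{X^n}\,\partial_X\Big),\qquad\text{where }\ \frac{\log t}{X^n}\in s\,\mathbb C[X^n][[s]].$$

*Proof.* Split the sum in the exponent according to whether $n$ divides $m$. The commutator with the term $m=nj$ preserves $\mathcal B_q[[s]]$, because $1-q_\beta^{-2nj}$ has a simple zero at $\epsilon$. It specializes to $-s^{hnj}X^{n(j-1)}\partial_X/(2nj)$. These terms add up to $X^{-n}(\log t)\partial_X$.

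The other terms are regular at $\epsilon$. Their exponential specializes to $\Phi(x)^{-1}$, where
$$\Phi(x)=\exp\sum_{n\nmid m}\frac{x^m}{m(1-\zeta^m)},\qquad t^2\,\Phi(\zeta x)=(1-x)\Phi(x).$$
Write $\Phi=\sum_{m<n}a_mx^m$ with $a_m\in\mathbb C[[x^n]]$. The functional equation gives $(1-\zeta^mt^2)a_m=a_{m-1}$ for $0<m<n$. Hence $\Phi=a_0\Psi_\beta(x;t)$, and $a_0$ is a central unit. $\square$

## 4 The Heisenberg double of $U$

### 4.1 The reduced double and its canonical element

Let $\mathcal H_q$ be the crossed product of $U_q[D^{-1}]$ with the group of elements $\bar K_\nu$, $\nu\in\bar\Lambda$, where
$$\bar K_\nu E_\alpha=E_\alpha\bar K_\nu,\qquad\bar K_\nu K_\mu=q^{(\mu,\nu)}K_\mu\bar K_\nu .$$
Let $\mathcal H$ be its specialization. Both are domains. They carry three gradings:

| | $E_\alpha$ | $K_\mu$ | $\bar K_\nu$ |
|---|---|---|---|
| $\operatorname{wt}\in\bar\Lambda$ | $\alpha$ | $0$ | $-\nu$ |
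| $\deg\in\Lambda$ | $0$ | $\mu$ | $0$ |
| $\operatorname{ht}\in\mathbb Z$ | $1$ | $0$ | $0$ |

Thus $K_\mu y=q^{(\mu,\operatorname{wt}y)}yK_\mu$ and $\bar K_\nu y=q^{(\nu,\deg y)}y\bar K_\nu$. We put $\tau_s(y)=s^{\operatorname{ht}y}y$.

Let $r_\alpha$ be the usual skew derivation of $U_q^+$ [J, Ch. 6]. It satisfies $r_\alpha(E_{\alpha'})=\delta_{\alpha\alpha'}$ and $r_\alpha(xy)=xr_\alpha(y)+q^{(\alpha,\operatorname{wt}y)}r_\alpha(x)y$.

**Proposition 4.1.** *i) There is a homomorphism $U_q^-\to\mathcal H_q$ with*
$$F_\alpha\longmapsto\frac{D^{-1}r_\alpha(D)K_\alpha}{(1-q_\alpha^2)(q_\alpha-q_\alpha^{-1})}.$$
*Keeping the same names for the images, we have $\operatorname{wt}F_\alpha=-\alpha$, $\deg F_\alpha=\alpha$, and*
$$[E_{\alpha'},F_\alpha]=\delta_{\alpha\alpha'}\frac{K_\alpha}{q_\alpha-q_\alpha^{-1}},\qquad D_\lambda F_\alpha=q^{-2(\lambda,\alpha)}F_\alpha D_\lambda. \tag{4.1}$$

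*ii) Let $X$ be $E_\beta$ or $F_\beta$, and $n=N_\beta$. Then $X^n$ is central in $\mathcal H$, and the derivation $X^{-n}\partial_X$ of $\mathcal H[X^{-n}]$ is diagonalizable with integer eigenvalues.*

The first relation in (4.1) is the cross relation of the Heisenberg double of $U_q$, so that double maps to $\mathcal H_q$. For $sl_2$, the second is the extra relation imposed in [B, §4.2.2]. We call the eigenvalue in ii) the *$X$-degree*.

*Proof.* Applying $r_\alpha$ to $DE_{\alpha'}=E_{\alpha'}D$ gives
$$[E_{\alpha'},r_\alpha(D)K_\alpha]=\delta_{\alpha\alpha'}(1-q_\alpha^2)DK_\alpha .$$
This is the first relation in (4.1). The second follows from (2.1).

We shall use the following *transfer rule*. Let $y$ be a polynomial in the $F$'s. In the Drinfeld–Jimbo algebra, with or without Serre relations,
$$[E_\alpha,y]=y'K_\alpha+y''K_\alpha^{-1},$$
where $y',y''$ are polynomials in the $F$'s. The two terms are independent by the triangular decomposition. By the Leibniz rule, the same commutator in $\mathcal H_q$ equals $y'K_\alpha$. The analogous rule holds for $[x,F_\alpha]$ with $x\in U_q^+$.

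A Serre element in the $F$'s commutes with all $E_\alpha$ in the algebra without Serre relations [J, Ch. 4]. By the transfer rule it does so in $\mathcal H_q$. There it has the form $yK_\eta$, where $\eta\neq0$ and $y\in U_q^+[D^{-1}]$ has weight $-\eta$. In particular it commutes with $y$, which gives $q^{-(\eta,\eta)}y^2=y^2$. Hence $y=0$, proving i).

In ii), $X^n$ commutes with the $K_\mu$ and $\bar K_\nu$ because $n\beta\in\Lambda_0\cap\bar\Lambda_0$. It commutes with the $E_\alpha$ by (F1) and the transfer rule.

Let $X_L,X_R$ denote left and right multiplication by $X$. Call $y$ *split* if
$$\prod_{j\in J}(X_L-q_\beta^jX_R)\,y=0$$
for some finite $J\subset\mathbb Z$. In the skew field of fractions, this says that $y$ is a sum of eigenvectors of $\operatorname{Ad}X$ with eigenvalues in $q_\beta^{\mathbb Z}$. So split elements form a subalgebra.

When $X$ is a Chevalley generator, the defining relations show that every generator of $U_q(\mathfrak g)$ is split. By the braid automorphisms, all of $U_q(\mathfrak g)$ is split for every root vector $X$. In $\mathcal H_q$, the elements $K_\mu,\bar K_\nu,D^{-1}$ are split, and so are the $E_\alpha$ if $X=E_\beta$. If $X=F_\beta$, take a set $J$ for $E_\alpha$ in $U_q(\mathfrak g)$, enlarge it to contain $0$, and apply the transfer rule to $(X_L-X_R)E_\alpha$. Thus every $y\in\mathcal H_q$ is split.

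It follows that $\prod_{j\in J}(X_L^n-q_\beta^{jn}X_R^n)y=0$. Divide each factor by $q_\beta^n-1$ and specialize. We get $\prod_{j\in J}(\partial_X-jX^n)y=0$, proving ii). $\square$

Let $\Theta=\sum_\eta\Theta^\eta$ be the quasi-$R$-matrix, where $\Theta^\eta$ has weights $(\eta,-\eta)$. Identities involving $\Theta$ are read over $\mathbb C(q)$, one height of the first factor at a time. We recall its properties from [CP, §8.3] and [J, Ch. 7–8]. For a suitable numbering $\beta_1,\dots,\beta_\ell$ of the positive roots,
$$\Theta=(X_\ell;q_{\beta_\ell}^{-2})_\infty^{-1}\cdots(X_1;q_{\beta_1}^{-2})_\infty^{-1},\qquad X_k=c_kE_{\beta_k}\otimes F_{\beta_k}.$$
Here $c_k\in\mathcal O^\times$; in the standard normalization, $c_k=q_{\beta_k}^{-1}(q_{\beta_k}-q_{\beta_k}^{-1})^2$. In the Drinfeld–Jimbo algebra,
$$\Theta\,\Delta(E_\alpha)=(1\otimes E_\alpha+E_\alpha\otimes K_\alpha^{-1})\Theta,\qquad \Theta(F_\alpha\otimes1+K_\alpha^{-1}\otimes F_\alpha)=(F_\alpha\otimes1+K_\alpha\otimes F_\alpha)\Theta,$$
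$$(\Delta\otimes1)\Theta=\sum_\eta\Theta^\eta_{13}(1\otimes K_\eta\otimes1)\,\Theta_{23}. \tag{4.2}$$
By the transfer rule, the first two relations become, in $\mathcal H_q^{\otimes2}$,
$$\Theta\,\Delta(E_\alpha)=(1\otimes E_\alpha)\Theta,\qquad\Theta(F_\alpha\otimes1)=(F_\alpha\otimes1+K_\alpha\otimes F_\alpha)\Theta. \tag{4.3}$$

The canonical element is $R_q=\Upsilon_q\Theta$, where $\Upsilon_q$ is the Gaussian in the logarithms of the $K$'s and $\bar K$'s. We only need the automorphism $\gamma=\operatorname{Ad}\Upsilon_q^{-1}$ of $\mathcal H_q^{\otimes2}$, which we define directly by
$$\gamma(y\otimes1)=y\otimes\bar K_{\operatorname{wt}y},\qquad\gamma(1\otimes y)=K_{\deg y}\otimes y .$$
Accordingly, **the relation $R_qz=z'R_q$ means $\Theta z=\gamma(z')\Theta$.** Put
$$\Theta(s)=(\tau_s\otimes1)\Theta,\qquad \mathcal W(s)=\operatorname{Ad}\Theta(s)^{-1}\circ\gamma .$$
By Lemma 3.1, $\mathcal W(s)$ preserves $\mathcal H_q^{\otimes2}[[s]]$ and can be specialized.

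**Proposition 4.2.** *For $x\in U_q$, $\mu\in\Lambda$ and $\nu\in\bar\Lambda$,*
$$R_q\Delta(x)=(1\otimes x)R_q, \tag{4.4}$$
$$R_q\ \text{commutes with}\ K_{2\mu}\otimes D_\mu\ \text{and with}\ 1\otimes D_\nu\bar K_{2\nu}, \tag{4.5}$$
$$\begin{aligned}R_q(F_\alpha\otimes1)&=(F_\alpha\otimes\bar K_\alpha+1\otimes F_\alpha)R_q,\\ R_q(\bar K_\nu\otimes1)&=(\bar K_\nu\otimes\bar K_\nu)R_q,\\ R_q(D^{\pm1}\otimes1)&=(D\otimes\bar K_{-2\rho})^{\pm1}R_q .\end{aligned} \tag{4.6}$$
*Moreover, the pentagon equation holds:*
$$\mathcal W_{12}(s)\,\mathcal W_{23}(s)=\mathcal W_{23}(s)\,\mathcal W_{13}(s^2)\,\mathcal W_{12}(s). \tag{4.7}$$

*Proof.* The relations for $\Delta(E_\alpha)$ and $F_\alpha\otimes1$ are (4.3). For $\Delta(K_\mu)$ and in the remaining cases, $\gamma(z')=z$, and $z$ commutes with all $E_\alpha\otimes F_\alpha$ by (2.1) and (4.1).

For (4.7), one checks on each tensor factor that $\gamma_{12}\gamma_{23}=\gamma_{23}\gamma_{13}\gamma_{12}$. Also $\gamma_{23}\gamma_{13}$ fixes $\Theta_{12}(s)$, which has total weight zero. Hence
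$$\mathcal W_{12}(s)\gamma_{23}=\gamma_{23}\gamma_{13}\mathcal W_{12}(s).$$
By (4.4) and (4.2), $\mathcal W_{12}(s)$ sends $\Theta_{23}(s)$ to $Y=\gamma_{23}(\Theta_{13}(s^2))\Theta_{23}(s)$. Both sides of (4.7) therefore equal $\operatorname{Ad}Y^{-1}\circ\gamma_{23}\gamma_{13}\mathcal W_{12}(s)$. $\square$

**Lemma 4.3.** *i) Each $F_\beta$ is nonzero in $\mathcal H$.*

*ii) The algebra $\mathcal H$ is generated by the $F_\alpha$, $K_\mu$, $\bar K_\nu$ and $D^{\pm1}$.*

*iii) Let $\mathcal M\subset\mathcal H^{\otimes2}$ be generated by $1\otimes D^{-1}$ and the specializations of the elements $z'$ in the relations $R_qz=z'R_q$ of (4.4)–(4.6). Then $\mathcal H^{\otimes2}$ is generated by $\mathcal M$ and by central elements whose squares lie in $\mathcal M$.*

*Proof.* i) The first relation in (4.3) gives $(1\otimes\operatorname{ad}x)\Theta=\Theta(x\otimes1)$ for $x=E_\alpha$, hence for all $x\in U_q^+$. Take $x=E_\beta$ and compare the coefficients of the PBW monomial $E_\beta$ in the first factor. This shows that $\operatorname{ad}(E_\beta)F_\beta\in\mathcal O^\times$.

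ii) Since $K_{2\rho}\otimes D$ commutes with $\Theta$,
$$\Delta(D)=\Theta^{-1}(1\otimes D)\Theta=\Theta^{-1}(K_{-2\rho}\otimes1)\Theta\cdot(K_{2\rho}\otimes D).$$
Apply Lemma 3.1 to $U_q\otimes U_q^-$. It shows that the second tensor factors of $\Delta(D)$ lie in the image of $U_q^-D$.

After specialization, the components of $\Delta(D)$ whose second factor has weight $0$ and $\alpha$ are $D\otimes K_{2\rho}$ and $x_\alpha\otimes E_\alpha K_{2\rho-\alpha}$, for some $x_\alpha\in U^+$. If $x_\alpha$ were zero, then $[\Delta(D),\Delta(E_\alpha)]=0$ would give $[K_{2\rho},E_\alpha]=0$. This contradicts $\epsilon_\alpha^2\neq1$. So $E_\alpha K_{2\rho-\alpha}D^{-1}$ is a polynomial in the $F$'s.

iii) The algebra $\mathcal M$ contains $1\otimes U[D^{-1}]$, and in particular $1\otimes F_\alpha$ and $1\otimes D_\lambda$. By (4.5) it contains $K_{2\mu}\otimes1$ and $1\otimes\bar K_{2\nu}$. Adjoin the central elements $K_{N\mu}\otimes1$ and $1\otimes\bar K_{N\nu}$. As $N$ is odd, we obtain all $K_\mu\otimes1$ and $1\otimes\bar K_\nu$. Then (4.6) gives $F_\alpha\otimes1$, $\bar K_\nu\otimes1$ and $D^{\pm1}\otimes1$. Now apply ii). $\square$

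### 4.2 Normal representations

Extending the terminology of [B], we call a finite-dimensional irreducible representation of $\mathcal H$ *normal*. We call it *full* if all $E_\beta$ and $F_\beta$ act invertibly. Since $Z_0$ is central in $\mathcal H$, a normal representation lies over some $g\in G$.

**Proposition 4.4.** *Normal representations over $g$ exist exactly when $g\in G'$, and their restriction to $U$ is isomorphic to $\bigoplus_{i\in I_g}V_i$. For $g$ in a dense open set they are all full.*

*Proof.* If $g\in G'$, then $U_g\rtimes(\bar\Lambda/\bar\Lambda_0)$ is a nonzero finite-dimensional quotient of $\mathcal H$. So normal representations over $g$ exist. Multiplication by a nonzero element of the domain $U$ has nonzero determinant over $Z_0$. Together with Lemma 4.3 i), this gives the last assertion.

Conversely, let $W$ be a normal representation over $g$. The operators $\bar K_\nu$ twist its $U$-submodules by all the characters of $U_1$. By Proposition 2.3 i), every simple $U_g$-module embeds in $W$. Hence $g\in G'$, and $W$ is semisimple over $U$. It remains to show that $\operatorname{End}_UW$ is commutative.

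Let $Y$ be a joint eigenspace of the $\bar K_\nu$. By irreducibility, $W=\bigoplus_{\mu\in\Lambda/\Lambda_0}K_\mu Y$, and $Y$ is a simple $U^+$-module. The algebra $\operatorname{End}_UW$ is normalized by the $\bar K_\nu$. It is thus spanned by nonzero elements $z$ with $zY\subset K_\mu Y$ for some $\mu$.

For such $z$, the operator $u=K_{-\mu}z|_Y$ is nonzero, and
$$ux=\epsilon^{-(\mu,\operatorname{wt}x)}xu\qquad(x\in U^+[D^{-1}]).$$
The element $x=D_{\alpha-w_0\alpha}$ acts on $Y$ by a nonzero scalar and has weight $2(\alpha-w_0\alpha)$. Hence $(\mu,\alpha)\equiv(\mu,w_0\alpha)$ modulo $N$. Put $\lambda=\frac{N-1}2\mu$. By (2.1), $D_\lambda$ has the same commutation relations with $U^+$ as $u$. By Schur's lemma, $z|_Y$ is a multiple of $K_\mu D_\lambda|_Y$.

The elements $K_\mu D_{(N-1)\mu/2}$ commute with one another, because $(\mu,\mu'-w_0\mu')$ is symmetric in $\mu$ and $\mu'$. They also commute with $\operatorname{End}_UW$. So any two of the elements $z$ commute on $Y$, and therefore on $W$. $\square$

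By Proposition 2.3 iii), all normal representations have the same dimension $d$. We regard them as the points of the affine variety of homomorphisms $\mathcal H\to M_d(\mathbb C)$, since every such homomorphism is irreducible. Likewise, every representation of $\mathcal H^{\otimes2}$ of dimension $d^2$ is an external tensor product of two normal representations.

### 4.3 The cyclic analogue of the canonical element

**Definition 4.5.** Let $\pi,\pi',\tilde\pi,\tilde\pi'$ be $d$-dimensional representations of $\mathcal H$ over a field containing $\mathbb C$. An invertible matrix $R$ of size $d^2$ *represents the canonical element* if
$$R\,(\pi\otimes\pi')(z)=(\tilde\pi\otimes\tilde\pi')(z')\,R$$
for all $z,z'\in\mathcal H_q^{\otimes2}$ such that $R_qz=z'R_q$. We then write $R:(\pi,\pi')\to(\tilde\pi,\tilde\pi')$.

We now describe the product formula. Start with $(\pi_0,\pi_0')=(\pi,\pi')$. For $k=1,\dots,\ell$, put $\beta=\beta_k$, and suppose that $\pi_{k-1}(E_\beta)$ and $\pi'_{k-1}(F_\beta)$ are invertible. Set
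$$x_k=(\pi_{k-1}\otimes\pi'_{k-1})(X_k),$$
and choose a nonzero scalar $t_k$ with $t_k^{2N_\beta}=1-x_k^{N_\beta}$. Define
$$\pi_k(y)=t_k^{\,j}\pi_{k-1}(y)\ \text{ for $y$ of $E_\beta$-degree }j,\qquad \pi'_k(y)=t_k^{\,j}\pi'_{k-1}(y)\ \text{ for $y$ of $F_\beta$-degree }j .$$
Finally choose characters $a$ of $\Lambda$ and $b$ of $\bar\Lambda$ with $a(\mu)=\pi_\ell(K_\mu)$ on $\Lambda_0$ and $b(\nu)=\pi'_\ell(\bar K_\nu)$ on $\bar\Lambda_0$. Put
$$\tilde\pi(y)=b(\operatorname{wt}y)\,\pi_\ell(y),\qquad\tilde\pi'(y)=a(\deg y)\,\pi'_\ell(y),$$
$$\Upsilon=\frac1{|\Lambda/\Lambda_0|}\sum_{\mu\in\Lambda/\Lambda_0}\ \sum_{\nu\in\bar\Lambda/\bar\Lambda_0}\epsilon^{(\mu,\nu)}\,\frac{\pi_\ell(K_\mu)}{a(\mu)}\otimes\frac{\pi'_\ell(\bar K_\nu)}{b(\nu)}, \tag{4.8}$$
$$R=\Upsilon\cdot\Psi_{\beta_\ell}(x_\ell;t_\ell)\cdots\Psi_{\beta_1}(x_1;t_1). \tag{4.9}$$
A representation of the canonical element is *factorized* if it has this form for some $t_k,a,b$, up to a change of basis in each of the two target spaces. For $sl_2$ there is a single dilogarithm, as in [B, §5].

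**Proposition 4.6.** *Let $\pi,\pi':\mathcal H\to M_d(\mathbb C[[s]])$ be homomorphisms, and let $h\ge1$. There are homomorphisms $\tilde\pi,\tilde\pi'$ of the same kind and $R\in GL_{d^2}(\mathbb C[[s]])$ such that*
$$(\pi\otimes\pi')\circ\mathcal W(s^h)=\operatorname{Ad}R^{-1}\circ(\tilde\pi\otimes\tilde\pi'). \tag{4.10}$$
*Over $\mathbb C((s))$, for every integer $j$,*
$$R:(\pi\tau_{s^{h+j}},\pi'\tau_{s^j})\to(\tilde\pi\tau_{s^{h+j}},\tilde\pi'\tau_{s^j}).$$
*If $\pi,\pi'$ are full modulo $s$, then so are $\tilde\pi,\tilde\pi'$, and $R$ is factorized.*

*Proof.* By Nakayama's lemma, the image of such a homomorphism spans $M_d(\mathbb C[[s]])$. So central elements act by scalars.

We treat the $\ell$ factors of $\operatorname{Ad}\Theta(s^h)^{-1}$ in turn. At step $k$, put $\beta=\beta_k$ and $n=N_\beta$. Lemma 3.1 contributes conjugation by the inverse of a cyclic dilogarithm, and the exponential of a central multiple of
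$$\partial_{X_k}=c_k^n\big(\partial_{E_\beta}\otimes F_\beta^n+E_\beta^n\otimes\partial_{F_\beta}\big).$$
Let $e$, $f$ and $u$ be the scalars by which $E_\beta^n\otimes1$, $1\otimes F_\beta^n$ and $c_k^nX_k^{-n}\log t$ act in $\pi_{k-1}\otimes\pi'_{k-1}$. Then $u\in s\mathbb C[[s]]$. Since $\partial_XX^n=0$, composing $\pi_{k-1}\otimes\pi'_{k-1}$ with this exponential gives $\pi_k\otimes\pi_k'$, where
$$\pi_k=\pi_{k-1}\circ\exp(uf\,\partial_{E_\beta}),\qquad\pi_k'=\pi_{k-1}'\circ\exp(ue\,\partial_{F_\beta}).$$
These homomorphisms are unchanged modulo $s$. If $e$ and $f$ are units, then $uef=\log t_k$, and we recover the rescalings by $t_k^{\,j}$.

It remains to implement $\gamma$. The characters $a,b$ exist because $\mathbb C[[s]]^\times$ is divisible. Let $k_\mu$ and $\bar k_\nu$ be the normalized operators in (4.8). On the joint eigenspace where $\bar k_\nu=\epsilon^{(\delta,\nu)}$, the operator $\Upsilon$ equals $k_{-\delta}\otimes1$. Hence $\Upsilon$ is invertible, and
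$$\Upsilon^{-1}(1\otimes\pi_\ell'(y))\Upsilon=k_{\deg y}\otimes\pi_\ell'(y).$$
In the same way, $\Upsilon^{-1}(\pi_\ell(y)\otimes1)\Upsilon=\pi_\ell(y)\otimes\bar k_{\operatorname{wt}y}$. So $(\pi_\ell\otimes\pi'_\ell)\circ\gamma=\operatorname{Ad}\Upsilon^{-1}\circ(\tilde\pi\otimes\tilde\pi')$, which proves (4.10).

Finally, put $\tau=\tau_{s^{h+j}}\otimes\tau_{s^j}$. It commutes with $\gamma$, preserves all the gradings used, and sends $\Theta$ to $\Theta(s^h)$. So $R_qz=z'R_q$ implies $\mathcal W(s^h)(\tau z')=\tau z$. The remaining assertions follow. $\square$

## 5 $6j$-symbols and cyclic dilogarithms

We pass from formal to complex parameters by a consequence of Chevalley's theorem.

> $(*)$ A system of polynomial equations and finitely many inequations, in finitely many unknowns and with coefficients in $\mathbb C[s^{\pm1}]$, which is solvable over $\mathbb C((s))$, is solvable over $\mathbb C$ for all but finitely many values of $s$.

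Being a representation of $\mathcal H$ and satisfying Definition 4.5 are such conditions. So is being factorized, with the $t_k$, $a$, $b$, the intermediate representations and the changes of basis as extra unknowns. The exceptional values of $s$ will be reached by a limit.

### 5.1 The Clebsch–Gordan operators

**Lemma 5.1.** *Let $R_n:(\pi_n,\pi_n')\to(\tilde\pi_n,\tilde\pi_n')$ be complex representations of the canonical element. Suppose that $(\pi_n,\pi'_n)$ converges to a regular pair.*

*i) Along a subsequence, suitable conjugates of $\tilde\pi_n$ and $\tilde\pi_n'$ converge.*

*ii) If $\tilde\pi_n$ and $\tilde\pi'_n$ converge, then a subsequence of $R_n/\|R_n\|$ converges to a representation of the canonical element.*

*Proof.* Put $\varrho_n=\operatorname{Ad}R_n^{-1}\circ(\tilde\pi_n\otimes\tilde\pi_n')$. If $R_qz=z'R_q$, then $\varrho_n(z')=(\pi_n\otimes\pi_n')(z)$ converges. In particular $\varrho_n(1\otimes D)=(\pi_n\otimes\pi'_n)\Delta(D)$ converges, and its limit is invertible by regularity. So $\varrho_n$ converges on $\mathcal M$.

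A central element acts by scalars, and these are bounded if their squares are. By Lemma 4.3 iii), $\varrho_n$ is bounded on every element of the finitely generated algebra $\mathcal H^{\otimes2}$. A subsequence thus converges to a representation $\varrho$. It has dimension $d^2$, so it is irreducible and is a product of two normal representations.

The characters of $\tilde\pi_n$ and $\tilde\pi_n'$ then converge to characters of irreducible representations. Irreducible representations form a principal $PGL_d$-bundle over the variety of their characters [Pr]. This gives i).

In ii), a limit of $R_n/\|R_n\|$ is a nonzero intertwiner between irreducible representations, so it is invertible. The relations of Definition 4.5 pass to the limit. $\square$

**Theorem 5.2.** *Let $(\pi_1,\pi_2)$ be a regular pair of normal representations, lying over $(g_1,g_2)$. There is a representation of the canonical element*
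$$R:(\pi_1,\pi_2)\to(\varphi,\pi_{12}).$$
*It is determined up to a scalar by its source and target. It is a Clebsch–Gordan operator: $\pi_{12}$ lies over $g_1g_2$, and for each $k\in I_{g_1g_2}$ the map*
$$\mathbb C^d\longrightarrow\bigoplus_{i\in I_{g_1},\,j\in I_{g_2}}H^{ij}_k,\qquad w\longmapsto R^{-1}(w\otimes\cdot\,)|_{V_k} \tag{5.1}$$
*is an isomorphism.*

*Proof.* By Proposition 4.6 and $(*)$, there is a representation with source $(\pi_1\tau_s,\pi_2)$ for all but finitely many $s\in\mathbb C^*$. Let $s$ tend to $1$ and apply Lemma 5.1.

If $R'$ has the same source and target, then $R'R^{-1}$ commutes with the image of $\mathcal M$ and with the image of the center. By Lemma 4.3 iii) it is a scalar.

By (4.4), $R$ is an isomorphism of $U$-modules from $\pi_1\otimes\pi_2$ onto $\mathbb C^d\otimes\pi_{12}$, with trivial action on $\mathbb C^d$. Each $V_k$ occurs exactly once in $\pi_{12}$ by Proposition 4.4. This gives (5.1). $\square$

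### 5.2 The $6j$-symbols

For indices $i,j,l$ over a regular triple $(g_1,g_2,g_3)$, and $m\in I_{g_1g_2g_3}$, the *$6j$-symbol* is the isomorphism
$$\bigoplus_nH^{in}_m\otimes H^{jl}_n\longrightarrow\bigoplus_kH^{ij}_k\otimes H^{kl}_m \tag{5.2}$$
obtained by identifying both sides with $\operatorname{Hom}_U(V_m,V_i\otimes V_j\otimes V_l)$.

**Theorem 5.3.** *i) For every regular triple $(\pi_1,\pi_2,\pi_3)$ of normal representations, there are five representations of the canonical element*
$$\begin{aligned}R(1,2)&:(\pi_1,\pi_2)\to(\varphi_{1,2},\pi_{12}),&R(12,3)&:(\pi_{12},\pi_3)\to(\varphi_{12,3},\pi_{123}),\\R(2,3)&:(\pi_2,\pi_3)\to(\varphi_{2,3},\pi_{23}),&R(1,23)&:(\pi_1,\pi_{23})\to(\varphi_{1,23},\pi_{123}),\end{aligned}$$
$$R(1,2,3):(\varphi_{1,23},\varphi_{2,3})\to(\varphi_{1,2},\varphi_{12,3})$$
*such that*
$$R(1,2,3)_{12}\,R(1,23)_{13}\,R(2,3)_{23}=R(12,3)_{23}\,R(1,2)_{12}. \tag{5.3}$$

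*ii) Use the bases (5.1) given by the first four operators. Then, for every $m$, the direct sum over $i,j,l$ of the $6j$-symbols (5.2) has matrix $R(1,2,3)$.*

*iii) On a dense open subset of the variety of triples of full representations, all five operators can be chosen factorized. The image of this subset contains a dense open subset of $G^3$.*

*Proof.* Put $\Pi=\pi_1\otimes\pi_2\otimes\pi_3$. Compose $\Pi$ with the two sides of (4.7), and apply Proposition 4.6 twice on the left and three times on the right. We obtain five operators over $\mathbb C[[s]]$, named as in the statement, with
$$\operatorname{Ad}\big(R(12,3)_{23}R(1,2)_{12}\big)^{-1}\circ\Pi'=\operatorname{Ad}\big(R(1,2,3)_{12}R(1,23)_{13}R(2,3)_{23}\big)^{-1}\circ\Pi''.$$
Here $\Pi'$ and $\Pi''$ are external products of three absolutely irreducible representations over $\mathbb C((s))$. By Schur's lemma, an isomorphism between them has the form $J_1\otimes J_2\otimes J_3$. So (5.3) holds after multiplying its left side by such a factor. Absorb $J_1\otimes J_2$ into $R(1,2,3)$ and $J_3$ into $R(1,23)$, as changes of basis in their targets.

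This solves the problem over $\mathbb C((s))$ for the triple $(\pi_1\tau_{s^2},\pi_2\tau_s,\pi_3)$. The solution is factorized if the $\pi_a$ are full. By $(*)$, the same holds over $\mathbb C$ for all but finitely many values of $s$.

It follows that the full triples admitting a factorized solution are dense among all full triples. They form a constructible set, which therefore contains a dense open set. Its image in $G^3$ is constructible, and is dense by Proposition 4.4. This proves iii).

For i), let $s$ tend to $1$ through non-exceptional values. Apply Lemma 5.1 successively to $R(1,2)$, $R(2,3)$, $R(12,3)$ and $R(1,23)$. Each limiting source is regular because the triple is regular. In the last application $\pi_{123}$ already converges, and only $\varphi_{1,23}$ needs to be conjugated.

These conjugations and rescalings change $R(1,2,3)$, as defined by (5.3), only by a scalar and by the corresponding changes of basis. So it still represents the canonical element. Its source and target converge, and by (5.3) it converges to an invertible matrix. This proves i).

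For ii), let $w\in\mathbb C^d\otimes\mathbb C^d$ and $v\in V_m\subset\pi_{123}$. Equation (5.3) gives
$$R(2,3)_{23}^{-1}R(1,23)_{13}^{-1}(w\otimes v)=R(1,2)_{12}^{-1}R(12,3)_{23}^{-1}\big(R(1,2,3)w\otimes v\big).$$
By (5.1), the two sides are the two decompositions which define (5.2). $\square$

## 6 The c-$6j$-symbols and their symmetries

### 6.1 Computation of the square roots

We recall the definitions of [GKT]; see also [GP, §1.4]. Since $S^2=\operatorname{Ad}p$, duality induces an involution $i\mapsto i^*$ of $I$. Choose any nonzero invariant pairings $d_i:V_i\otimes V_{i^*}\to\mathbb C$, and let $b_i\in V_i\otimes V_{i^*}$ be the copairing of $d_{i^*}$. By Proposition 2.3, $V_i\otimes V_j$ is a direct sum of $V_k$'s as soon as one $H^{ij}_k$ is nonzero. These data form a *$\Psi$-system*.

Put $\hat H=\bigoplus H^k_{ij}$, $\check H=\bigoplus H_k^{ij}$ and $H=\hat H\oplus\check H$. For $x\in H^k_{ij}$ and $y\in H_k^{ij}$, let $\langle x,y\rangle=\langle y,x\rangle$ be the scalar $xy$, and define
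$$\mathsf Ax=(1\otimes x)(b_{i^*}\otimes1),\qquad\mathsf Ay=(d_{i^*}\otimes1)(1\otimes y),$$
$$\mathsf Bx=(x\otimes1)(1\otimes b_j),\qquad\mathsf By=(1\otimes d_j)(y\otimes1).$$
These involutions exchange $\hat H$ and $\check H$. They send the index type $(i,j;k)$ to $(i^*,k;j)$ and $(k,j^*;i)$ respectively. With $^*$ denoting transposition, set $\mathsf R=\mathsf B^*\mathsf B$ and $\mathsf C=(\mathsf{AB})^3$. The tetrahedral form is the scalar
$$T(u\otimes v\otimes x\otimes y)=u(v\otimes1)(1\otimes x)y\qquad(u\in H^m_{kl},\ v\in H^k_{ij},\ x\in H^{jl}_n,\ y\in H^{in}_m).$$

A *$\widehat\Psi$-system* is a choice of commuting, symmetric, grading-preserving square roots $\mathsf C^{1/2}$ and $\mathsf R^{1/2}$. With $\mathsf L^{1/2}=\mathsf{BAR}^{-1/2}\mathsf{AB}$, they must satisfy
$$\mathsf{AC}^{1/2}\mathsf A=\mathsf{BC}^{1/2}\mathsf B=\mathsf C^{-1/2},\qquad\mathsf{BR}^{1/2}\mathsf B=\mathsf R^{-1/2}, \tag{6.1}$$
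$$\begin{aligned}T\mathsf C_1^{1/2}\mathsf C_2^{1/2}&=T\mathsf C_3^{1/2}\mathsf C_4^{1/2},&T\mathsf R_1^{1/2}\mathsf L_2^{1/2}&=T\mathsf R_3^{1/2}\mathsf L_4^{1/2},\\T\mathsf R_1^{1/2}\mathsf R_2^{1/2}&=T\mathsf C_3^{1/2}\mathsf R_4^{1/2},&T\mathsf L_1^{1/2}&=T\mathsf C_2^{1/2}\mathsf L_3^{1/2}\mathsf L_4^{1/2}.\end{aligned} \tag{6.2}$$

Put $\xi=D_\sigma$, $\eta=S(\xi)$ and $K=K_{2\sigma}$. Before specialization, $K\eta$ lies in $U_q^+$ and has weight $2\sigma$. It is central there, because $\eta$ commutes with all $S(E_\alpha)=-E_\alpha K_\alpha^{-1}$. By (F2) it is a multiple of $\xi$. So in $U$ we have $\eta=\tilde qK^{-1}\xi$ for some $\tilde q\in\mathbb C^*$. Comparing $S(\eta)=\tilde q^{\,2}K^{-1}\xi K$ with $S^2(\xi)=K^{-2}\xi K^2$ gives
$$\tilde q^{\,2}=\epsilon^{-(2\sigma,2\sigma)},\qquad\eta=\tilde q\,K^{-1}\xi=\tilde q^{\,3}\xi K^{-1},\qquad\eta\xi=\tilde q^{\,2}\xi\eta. \tag{6.3}$$

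On a cyclic module $V$, the element $\xi$ is an isomorphism $\chi_{2\sigma}\otimes V\to V$, and $\eta$ is an isomorphism $V\otimes\chi_{2\sigma}\to V$. We may therefore define symmetric, grading-preserving operators on $H$ by
$$\mathsf rx=\xi^{-1}x(\xi\otimes1),\qquad\mathsf ry=(\xi\otimes1)y\,\xi^{-1},$$
$$\mathsf lx=\eta^{-1}x(1\otimes\eta),\qquad\mathsf ly=(1\otimes\eta)y\,\eta^{-1},$$
for $x\in\hat H$ and $y\in\check H$. Let $\mathsf q$ be multiplication by $\tilde q$ on $\hat H$ and by $\tilde q^{-1}$ on $\check H$.

**Lemma 6.1.** *We have*
$$\mathsf{BrB}=\mathsf r^{-1},\quad\mathsf{AlA}=\mathsf l^{-1},\quad\mathsf{lr}=\mathsf q^2\mathsf{rl},\quad\mathsf{ArA}=(\mathsf{BlB})^{-1}=\mathsf q^{-3}\mathsf r\mathsf l^{-1}, \tag{6.4}$$
$$T\mathsf r_1\mathsf r_2=T\mathsf r_4,\qquad T\mathsf l_1=T\mathsf l_3\mathsf l_4,\qquad T\mathsf r_1\mathsf l_2=T\mathsf r_3\mathsf l_4. \tag{6.5}$$

*Proof.* The first two identities in (6.4) follow from the definitions, and the third from $\eta\xi=\tilde q^{\,2}\xi\eta$.

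An invariant pairing satisfies $d_i(hv\otimes w)=d_i(v\otimes S(h)w)$. For $y\in\check H$ this gives
$$\mathsf{ArA}y=(\eta\otimes\xi^{-1})y,\qquad\mathsf{BlB}y=(\eta^{-1}\otimes\xi)y.$$
On the other hand, by (6.3) and $yK=(K\otimes K)y$,
$$\mathsf r\mathsf l^{-1}y=\tilde q\,(\xi\otimes\eta^{-1})yK^{-1}=\tilde q^{-3}(\eta\otimes\xi^{-1})y .$$
This proves the last identities of (6.4) on $\check H$. Conjugating them by $\mathsf A$ and by $\mathsf B$, and using the first two identities, proves them on $\hat H$.

For (6.5), put $f=u(v\otimes1)$ and $g=(1\otimes x)y$. The two sides of the first identity are $\xi^{-1}f(\xi\otimes1\otimes1)g$ and $f(\xi\otimes1\otimes1)g\,\xi^{-1}$. These scalar operators are conjugate, hence equal. The second identity is proved in the same way with $1\otimes1\otimes\eta$.

For the third, use $\xi\eta^{-1}=\tilde q^{-1}K$ and $\xi^{-1}\eta=\tilde q^{\,3}K^{-1}$, and move $K$ through the intertwiners. The two sides become
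$$\xi^{-1}f(K\otimes\xi\otimes1)g\qquad\text{and}\qquad f(K\otimes\xi\otimes1)g\,\xi^{-1}.$$
They are again conjugate scalars. $\square$

By Schur's lemma there are scalars $u_i$ with
$$d_i(v\otimes w)=u_i\,d_{i^*}(w\otimes pv),\qquad u_iu_{i^*}=1 .$$
If $i=i^*$, then $K$ preserves the form $d_i$, so $\det p=(\det K)^{-2}=1$ on $V_i$. Taking determinants gives $u_i^{\dim V_i}=1$. Since $\dim V_i$ is odd, $u_i=1$. We can therefore choose scalars $\theta_i$ with $\theta_i^2=u_i$ and $\theta_i\theta_{i^*}=1$.

**Theorem 6.2.** *The operators given on the components of type $(i,j;k)$ by*
$$\mathsf C^{1/2}=\theta_i\theta_j\theta_k^{-1},\qquad\mathsf R^{1/2}=\theta_j\,\mathsf r$$
*form a $\widehat\Psi$-system. Moreover $\mathsf L^{1/2}=\theta_i^{-1}\mathsf l$, and*
$$\mathsf R^{1/2}\mathsf{AR}^{-1/2}\mathsf{AL}^{-1/2}\mathsf C^{-1/2}=\mathsf q,\qquad\mathsf L^{1/2}\mathsf R^{1/2}=\mathsf q^2\,\mathsf R^{1/2}\mathsf L^{1/2}. \tag{6.6}$$

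*Proof.* We first compute $\mathsf C$. Identify $x\in H^k_{ij}$ with the invariant form $t_x(a,b,c)=d_k(x(a\otimes b)\otimes c)$. The duality relations give
$$t_{\mathsf{AB}x}(c,a,b)=d_{k^*}(c\otimes x(a\otimes b))=u_k^{-1}\,t_x(a,b,pc).$$
Apply this three times and use the invariance of $t_x$ under $p\otimes p\otimes p$. We get $\mathsf C=u_iu_ju_k^{-1}$ on $\hat H$. The same formula holds on $\check H$ because $\mathsf{ACA}=\mathsf C^{-1}$.

Next we compute $\mathsf R$, by an argument related to the non-unimodular traces of [GKP]. Let $x\in H^k_{ij}$ and $y\in H^{ij}_k$. Then $\langle x,\mathsf Ry\rangle=\langle\mathsf Bx,\mathsf By\rangle=u_j\lambda$, where
$$(1\otimes\operatorname{tr})\big((1\otimes p)\,yx\big)=\lambda\operatorname{id}_{V_i}.$$
The map $z\mapsto x(z\otimes1)y$ from $\operatorname{End}_{\mathbb C}V_i$ to $\operatorname{End}_{\mathbb C}V_k$ commutes with the adjoint action. It also satisfies
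$$\operatorname{tr}\big(p\,x(z\otimes1)y\big)=\operatorname{tr}\big((zp\otimes p)\,yx\big)=\lambda\operatorname{tr}(pz).$$
Apply $\operatorname{ad}(\mathsf t)$, and use (2.2) and $\dim V_i=\dim V_k$. Since $D_{2\sigma}=\xi^2$, we obtain
$$x(\xi^2\otimes1)y=\lambda\,\xi^2 .$$
Thus $\lambda=\langle x,\mathsf r^2y\rangle$, and $\mathsf R=u_j\mathsf r^2$. So the proposed operators are square roots of $\mathsf C$ and $\mathsf R$. They are symmetric, preserve the grading, and commute.

Relations (6.1), (6.6) and the formula for $\mathsf L^{1/2}$ now follow from (6.4) and $\theta_{i^*}=\theta_i^{-1}$. In each of the four identities (6.2), both sides carry the same scalar factor. These factors are, in order,
$$\theta_i\theta_j\theta_l\theta_m^{-1},\qquad\theta_l\theta_i^{-1},\qquad\theta_j\theta_l,\qquad\theta_k^{-1}.$$
After cancelling them, the first identity is trivial and the others are (6.5). $\square$

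### 6.2 The resulting invariants

In [GKT], the c-$6j$-symbols are obtained by inserting half-integer powers of $\mathsf R$ and $\mathsf L$ into $T$. Their tetrahedral symmetries and their charged pentagon and inversion relations are derived there from the $\widehat\Psi$-system. The state sum needs two more inputs. One is the scalar relation (6.6). The other is a group with finite subsets $I_g\subset I$ having the following properties, which we check for $G$.

- We have $(I_g)^*=I_{g^{-1}}$.
- For $i\in I_g$ and $j\in I_h$, the space $H^{ij}_k$ vanishes unless $k\in I_{gh}$. If $I_{gh}\neq\emptyset$, it is nonzero for some $k$, by Proposition 2.3.
- Every finite subset of $G$ has a translate contained in $G'$, because $G'$ is open and dense.
- The function $\mathsf b(i)=\dim V_i/\dim U_1$ satisfies $\mathsf b(i^*)=\mathsf b(i)$, and
$$\sum_{i\in I_g,\,j\in I_h}\mathsf b(i)\mathsf b(j)\dim H^{ij}_k=\mathsf b(k)\qquad(g,h\in G',\ k\in I_{gh}).$$

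For the last identity, the map $x\otimes y\mapsto\Delta(x)(1\otimes y)$ is a bijection $U_{gh}\otimes U_h\to U_g\otimes U_h$. So $U_g\otimes U_h$ is a free $U_{gh}$-module of rank $\dim U_1$. Counting the multiplicity of $V_k$ in it gives the formula.

Theorem 6.2 and the invariance theorem of [GKT] now give the following.

**Corollary 6.3.** *The Geer–Kashaev–Turaev conjecture holds for the Borel subalgebras of $U_\epsilon(\mathfrak g)$, for every simple $\mathfrak g$. In particular, their c-$6j$-symbols define a state sum invariant of quadruples consisting of a closed connected oriented $3$-manifold $M$, a nonempty link in $M$, a conjugacy class of homomorphisms $\pi_1(M)\to G$, and a class in $H^1(M;\mathbb Z/2\mathbb Z)$. The invariant is defined up to powers of the $2N$-th root of unity $\tilde q$ of (6.3).*
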